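\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Res}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Convex Bodies Subtending a Constant Solid Angle on a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
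We study convex bodies in $\R^n$, $n\geq 3$, which are seen under the same solid angle from all points of a surrounding sphere. By a theorem of Kurusa and \'Odor, only a ball can have this property on two concentric spheres.

Our main result shows that one sphere is not enough. In every dimension $n\geq3$ we construct a continuum of non-spherical examples. They are centrally symmetric bodies of revolution with real analytic boundary and positive curvature. The same proof gives a negative answer to a dual problem of Gonz\'alez-Garc\'ia, Jer\'onimo-Castro, Jim\'enez-Desantiago and Morales-Amaya, concerning sections tangent to an inner ball.

Inside the unit sphere, the examples accumulate at the ball of radius $1/\sqrt n$. By contrast, for almost every radius the ball is locally determined by its solid angle.
\end{abstract}

\section{Introduction}\label{sec:1}
Consider a convex body $K\subset\R^n$ contained in the open unit ball, and an observer who moves on the unit sphere $\Sp$. From a point $x\in\Sp$, the body is seen in the directions
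\[
C_x~\doteq~\Big\{\frac{y-x}{|y-x|}\,;~y\in K\Big\}.
\]
The $(n-1)$-dimensional measure $\Omega_K(x)\doteq|C_x|$ is the {\em solid angle} subtended by $K$ at $x$. We call $\Sp$ an {\em isoptic sphere} of $K$ if $\Omega_K$ is constant on $\Sp$. Balls centered at the origin have this property, and the problem is to decide whether other bodies do.

In the plane the answer was found by Green \cite{Gr}. Non-circular solutions exist precisely for the angles $p\pi/q$, with $p,q$ coprime and $q-p$ odd. Klamkin \cite{Kl} conjectured, and Nitsche \cite{Ni} proved, that two concentric isoptic circles characterize the disc. Kurusa and \'Odor \cite{KO} extended this characterization to two concentric spheres in $\R^n$. To our knowledge, whether a single sphere suffices has remained open in every dimension $n\geq 3$. A dual question is stated as Problem~2 in \cite{GJJM}: if all sections of a convex body in $\R^3$ tangent to an inner ball subtend the same solid angle at the center of that ball, must the body be a ball? We show that both questions have a negative answer, for all $n\geq3$.

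Section~\ref{sec:2} contains the definitions and a formula for the first variation of the solid angle. At the ball of radius $r$ this variation is a spherical mean. Its eigenvalues are proportional to the values $P_k(r)$ of the Gegenbauer polynomials, which can vanish or be very small \cite{Ru, Sc}. In Section~\ref{sec:3} we deduce that for almost every $r$ the ball is locally unique (Theorem~\ref{t:31}).

The rest of the paper deals with the radius $r_0=1/\sqrt n$, where $P_2$ vanishes. In Section~\ref{sec:4} the meridian of a body of revolution is described as the envelope of the chords joining the points $\Phi(\sigma\pm\alpha)$, where $\Phi$ is a diffeomorphism of the unit circle. Proposition~\ref{p:43} shows that, up to explicit factors, the linearized operator is then a fixed spherical mean plus a remainder which is smoother by one derivative.

In Section~\ref{sec:5} we construct approximate solutions. Here one has to allow for other polynomials $P_k$ vanishing at $r_0$. When $n=4$ there are infinitely many of them. Section~\ref{sec:6} selects the angles $\alpha$ for which the gain of one derivative compensates for the small divisors, and Section~\ref{sec:7} inverts the linearized operator. The main result, Theorem~\ref{t:81}, is proved in Section~\ref{sec:8} by a Newton iteration. The dual problem is settled in Corollary~\ref{c:82}.

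The closest earlier constructions concern the Barker--Larman problem \cite{BL}, where one prescribes the volumes of the sections tangent to a ball. For that problem in $\R^4$, Haddad and Ryabogin \cite{HR} proved a uniqueness result under Diophantine conditions. Haddad \cite{Ha} parametrized bodies of revolution by circle diffeomorphisms and found approximate solutions of all orders, and counterexamples in $\R^4$ appear in \cite{BL1, BL2}. Our parametrization is of the same type as the one in \cite{Ha}. We also borrow several ideas from the theory of small divisors: the Newton scheme with an approximate inverse \cite{Mo, Ze}, the reduction to constant coefficients up to smoother terms \cite{PT}, the use of badly approximable frequencies \cite{Ba}, and the nested intervals of Schmidt's game \cite{Sm}.

General background on geometric tomography can be found in \cite{Ga}. See \cite{KK} for planar bodies with a prescribed, non-constant visual angle, and \cite{As, Go, Sz} for the facts we use about spherical harmonics and Gegenbauer polynomials.

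\section{The basic setting}\label{sec:2}
We fix $n\geq 3$ and set
\[
d\doteq n-2,\qquad \lambda\doteq d/2,\qquad r_0\doteq n^{-1/2},\qquad \alpha_0\doteq\arccos r_0 .
\]
A body $K$ will be described by its support function $h:\Sp\to\,]0,1[\,$. Together with $C_x$ we consider the polar set
\[
D_x~\doteq~\{u\in\Sp\,;~x\cdot u\geq h(u)\}.
\]
The two problems will be treated at once, by means of an index $m\in\{d,0\}$. Calling $|S^d|$ the area of the $d$-dimensional unit sphere, we define
\begin{equation}\label{F}
F(h)(x)\doteq \frac{|C_x|}{|S^d|}\quad\hbox{if }m=d,\qquad\qquad
F(h)(x)\doteq -\frac{|D_x|}{|S^d|}\quad\hbox{if }m=0 .
\end{equation}
Our goal is to find non-constant functions $h$ such that $F(h)$ is constant.

For a body of revolution about the last coordinate axis, we regard $h$ as a function of $s=u_n$, and $F(h)$ as a function of $t=x_n$. We then write
\[
Q_h(s,t)~\doteq~1-s^2-t^2-h(s)^2+2st\,h(s).
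\]
The power $(Q_h)_+^{\lambda-1}$ is understood to be zero where $Q_h\leq0$. The constant $c_d$ makes $c_d(1-z^2)^{\lambda-1}dz$ a probability measure on $[-1,1]$.

\begin{lemma}\label{l:21}
Let $h$ be smooth and $\C^2$-close to a constant. Let $\kappa$ be the Gauss--Kronecker curvature of $\partial D_x\subset\Sp$ if $m=d$, and let $\kappa=1$ if $m=0$. Denoting by $\delta_{\rm D}$ the Dirac distribution, one has
\begin{equation}\label{DF1}
DF(h)g\,(x)~=~\frac1{|S^d|}\int_\Sp g\,\kappa\;\delta_{\rm D}\big(x\cdot u-h(u)\big)\,du .
\end{equation}
If $h,g$ depend only on $s$, then for $|t|<1$
\begin{equation}\label{DF2}
DF(h)g\,(t)~=~c_d\,(1-t^2)^{\frac12-\lambda}\int_{-1}^1 g\,\kappa\,(Q_h)_+^{\lambda-1}\,ds .
\end{equation}
In this case, for $m=d$,
\begin{equation}\label{kap}
\kappa=\frac{\varrho^{\,d-1}}{\ell^{\,d}}\Big(\varrho+\frac{h''Q_h}{\ell^2}\Big),\qquad
\varrho\doteq h-sh',\qquad \ell^2=1-h^2+2h'(sh-t)+(1-s^2)(h')^2 .
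\end{equation}
\end{lemma}

\pf {\bf 1.} Let $y(u)=h(u)u+\nabla h(u)$ be the point of $\partial K$ with outer normal $u$, and set $\ell=|x-y(u)|$. Along $\partial D_x$, the function $u\mapsto h(u)-x\cdot u$ has spherical gradient $y-x$ and Hessian $\nabla^2h+hI$. Under a variation $g$ of $h$, the boundary $\partial D_x$ thus moves inward with speed $g/\ell$. This proves (\ref{DF1}) for $m=0$.

The boundary $\partial C_x$ is the image of $\partial D_x$ under its Gauss map $u\mapsto (y-x)/\ell$, whose Jacobian is $\kappa$. At the image point, $C_x$ has outer normal $u$ and its boundary moves outward with speed $g/\ell$. This proves (\ref{DF1}) for $m=d$.

\step2 Write $u=(\sqrt{1-s^2}\,e,\,s)$ with $e\in S^d$. Then $du=(1-s^2)^{\lambda-1/2}ds\,de$ and $x\cdot u=st+z\sqrt{(1-s^2)(1-t^2)}$, where $z$ is one component of $e$. On $\partial D_x$ we have $(1-s^2)(1-t^2)(1-z^2)=Q_h$. Integrating first in $z$ we get (\ref{DF2}).

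\step3 Setting $\zeta=e_n-su$, one finds $y=hu+h'\zeta$ and $\nabla^2h+hI=\varrho I+h''\,\zeta\otimes\zeta$. The first identity gives the formula for $\ell^2$. The number $\ell^d\kappa$ is the determinant of this Hessian, restricted to the orthogonal complement of $x-y$. The component of $\zeta$ in this complement has squared length $|\zeta\wedge(x-hu)|^2/\ell^2=Q_h/\ell^2$. This yields (\ref{kap}). \eop

\subsection{Spherical means and Gegenbauer polynomials.}
Let $P_k$ be the Gegenbauer polynomial of degree $k$ and index $\lambda$, normalized so that $P_k(1)=1$. In particular, $P_2(s)=(ns^2-1)/(n-1)$. We write $f_k$ for the coefficients in the expansion $f=\sum_k f_kP_k$. We shall use the classical identities
\begin{equation}\label{rec}
(2k+d)\,sP_k=(k+d)P_{k+1}+kP_{k-1},\qquad (1-s^2)P_k'=k(P_{k-1}-sP_k),
\end{equation}
\begin{equation}\label{Lap}
P_k(s)~=~c_d\int_{-1}^1\big(s+iz\sqrt{1-s^2}\big)^k(1-z^2)^{\lambda-1}dz .
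\end{equation}
Moreover, $P_k(\cos\sigma)$ has nonnegative Fourier coefficients, and $P_iP_j$ is a convex combination of the polynomials $P_l$ with $l\leq i+j$. See \cite{As, Sz}.

For a constant $r=\cos\alpha$, formula (\ref{DF1}) shows that $DF(r)g\,(x)$ is the average of $g$ over $\{u\cdot x=r\}$, multiplied by $\cot^m\alpha\,\sin^{d-1}\alpha$. By the Funk--Hecke theorem, this averaging multiplies the spherical harmonics of degree $k$ by
\[
\mu_k(\alpha)~\doteq~P_k(\cos\alpha).
\]
For a function $f(p,q)$ on $[-1,1]^2$ we define
\begin{equation}\label{M}
\begin{aligned}
M_\alpha f\,(q)&\doteq c_d\int_{-1}^1 f\big(q\cos\alpha+z\sqrt{1-q^2}\,\sin\alpha,\;q\big)(1-z^2)^{\lambda-1}dz\\
&=c_d\,(\sin\alpha)^{1-d}(1-q^2)^{\frac12-\lambda}\int_{-1}^1 f\,(Q_{\cos\alpha})_+^{\lambda-1}\,dp .
\end{aligned}
\end{equation}
If $f$ depends only on $p$, this is the above average. Hence $M_\alpha P_k=\mu_k(\alpha)P_k$.

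\begin{lemma}\label{l:22}
Uniformly for $\alpha$ in compact subsets of $\,]0,\pi[\,$, for $k\geq1$ one has $\mu_k=W_k\cos\psi_k$, where
\[
C^{-1}k^{-\lambda}\leq W_k(\alpha)\leq Ck^{-\lambda},\qquad \psi_k'(\alpha)=k+\lambda+O(1/k),\qquad \psi_k(\pi/2)\in\tfrac\pi2\Z .
\]
\end{lemma}

\pf The function $y=\mu_k\sin^\lambda\alpha$ solves $y''+(\nu^2+V)y=0$, with $\nu=k+\lambda$ and $V=\lambda(1-\lambda)/\sin^2\alpha$. Setting $y=Y\cos\psi_k$ and $y'=-\nu Y\sin\psi_k$, we find
\[
\psi_k'=\nu+\frac V\nu\cos^2\psi_k\,,\qquad \frac{Y'}Y=\frac V\nu\sin\psi_k\cos\psi_k\,.
\]
At $\alpha=\pi/2$, either $y$ or $y'$ vanishes. By (\ref{Lap}), $|P_k(0)|$ has exact order $k^{-\lambda}$ for $k$ even, while $P_k'(0)=kP_{k-1}(0)$ for $k$ odd. Hence $Y$ has exact order $k^{-\lambda}$. \eop

\section{Local uniqueness of the ball for almost every radius}\label{sec:3}
In this section no symmetry is assumed.

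\begin{theorem}\label{t:31}
There exists an integer $N$, depending only on $n$, with the following property. For a.e.~$r\in\,]0,1[$ there is $\ve>0$ such that $F(h)=F(r)$ and $\|h-r\|_{\C^N}<\ve$ imply $h\equiv r$.
\end{theorem}

\pf {\bf 1.} In a compact interval, the set where $|\cos\psi_k|<k^{-2}$ has measure $O(k^{-2})$. By the Borel--Cantelli lemma, for a.e.~$\alpha$ we have $\inf_k(1+k)^{\lambda+2}|\mu_k(\alpha)|>0$. For $r=\cos\alpha$, since $\lambda+2\leq n$, it follows that $\|f\|_{L^2}\leq C\|DF(r)f\|_{\C^n}$.

\step2 Let $f=h-r$ and $h_\xi=r+\xi f$, $\xi\in[0,1]$. The corresponding set $\partial D_x$ consists of the points $u=x\cos\beta+e\sin\beta$, where $e\perp x$ is a unit vector and $\beta(x,e,\xi)$ solves $\cos\beta=h_\xi(u)$. By (\ref{DF1}), $DF(h_\xi)f\,(x)$ is the average over $e$ of $f(u)$ times a smooth function of $x,e,\beta$ and the $2$-jet of $h_\xi$ at $u$. Since $\partial_\xi\beta=-f(u)/(\sin\beta+\partial_\beta h_\xi)$, every term in the $\xi$-derivative of this integrand contains two factors which are derivatives of $f$ of order $\leq3$. Therefore, for $f$ small in $\C^{n+3}$,
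\[
\|F(h)-F(r)-DF(r)f\|_{\C^n}~\leq~C\|f\|^2_{\C^{n+3}}\,.
\]

\step3 Take $N=4n+6$. If $F(h)=F(r)$, Sobolev embedding and interpolation yield
\[
\|f\|_{L^2}~\leq~C\|f\|_{H^{2n+3}}^2~\leq~C\|f\|_{L^2}\|f\|_{H^N}\,.
\]
For $\ve$ small this forces $f=0$. \eop

\section{Bodies of revolution as envelopes of chords}\label{sec:4}
Let $\alpha$ be close to $\alpha_0$, and let $v$ be a small, real analytic, odd, $\pi$-periodic function. We write $f_\pm(\sigma)=f(\sigma\pm\alpha)$ and set
\[
\Phi(\sigma)\doteq\sigma+v(\sigma),\qquad \Theta\doteq\frac{\Phi_++\Phi_-}2,\qquad A\doteq\frac{\Phi_+-\Phi_-}2 .
\]
The chord of the unit circle with endpoints at the angles $\Phi_\pm$ has normal direction $\Theta$ and distance $\cos A$ from the origin. We thus define $h=h_{\alpha,v}$ by
\begin{equation}\label{hv}
h\big(\cos\Theta(\sigma)\big)~=~\cos A(\sigma).
\end{equation}
Since $\Theta$ is odd and $A$ is even, both $\cos\Theta$ and $\cos A$ are analytic functions of $\cos\sigma$. Hence $h$ is analytic on $[-1,1]$. It is even, because $v$ is $\pi$-periodic. We wish to choose $\alpha,v$ so that the function
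\[
G(v)(\tau)~\doteq~F(h_{\alpha,v})\big(\cos\Phi(\tau)\big)
\]
is constant.

\subsection{Function spaces.}
From now on, all constants are uniform for $\alpha$ near $\alpha_0$ and $\rho\in[0,2]$. For $2\pi$-periodic functions of $\sigma$, or of $(\sigma,\tau)$, we use the Banach algebra norms
\[
|f|_{\rho,\gamma}~\doteq~\sum_k|\hat f(k)|\,e^{\rho|k|}(1+|k|)^\gamma ,
\]
where $|k|=|k_1|+|k_2|$ in two variables. They are translation invariant and satisfy
\begin{equation}\label{Cau}
|f|_{\rho',\gamma+j}~\leq~C_j(\rho-\rho')^{-j}|f|_{\rho,\gamma}\qquad\hbox{for }\rho'<\rho .
\end{equation}
Even functions of $\sigma,\tau$ are identified with functions of $p=\cos\sigma$, $q=\cos\tau$. For a function on $[-1,1]$ we set $\langle f\rangle\doteq\frac1{2\pi}\int_0^{2\pi}f(\cos\sigma)\,d\sigma$ and
\[
\|f\|_{\X_\rho}\doteq\sum_k|f_k|e^{\rho k},\qquad \|f\|_{\Y_\rho}\doteq\sum_k|f_k|e^{\rho k}(1+k)^{\lambda+1}.
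\]
By the positivity properties of the $P_k$, the spaces $\X_\rho$ and $\Y_\rho$ are Banach algebras, and $|P_k|_{\rho,0}\leq e^{\rho k}$. Conversely, $\cos k\sigma$ is a combination of the $P_j$ with $j\leq k$. The coefficient of $P_j$ is bounded by the dimension $O((1+j)^d)$ of the space of harmonics of degree $j$. Hence
\begin{equation}\label{norms}
|f|_{\rho,0}~\leq~\|f\|_{\X_\rho}~\leq~\|f\|_{\Y_\rho}~\leq~C|f|_{\rho,2n}\,.
\end{equation}

\begin{lemma}\label{l:41}
For any $f=f(p,q)$ and $g=g(p)$ one has
\[
\|M_\alpha f\|_{\X_\rho}\leq C|f|_{\rho,3n}\,,\qquad\quad \big\|M_\alpha(Q_{\cos\alpha}\,fg)\big\|_{\Y_\rho}\leq C|f|_{\rho,3n}\,\|g\|_{\X_\rho}\,.
\]
\end{lemma}

\pf Expand $f=\sum f_{ij}P_i(p)P_j(q)$. As in (\ref{norms}), $\sum|f_{ij}|e^{\rho(i+j)}(1+j)^{\lambda+1}\leq C|f|_{\rho,3n}$. Factors depending only on $q$ can be moved outside $M_\alpha$. The first bound follows, since $|\mu_k|\leq1$. For the second one it suffices to consider $f=1$, $g=P_k$.

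Let $r=\cos\alpha$ and let $Z$ denote multiplication by the variable. Then
\[
M_\alpha(Q_rP_k)~=~\big[(1-r^2)M_\alpha-M_\alpha Z^2-Z^2M_\alpha+2rZM_\alpha Z\big]P_k\,.
\]
By (\ref{rec}), both coefficients of $ZP_k$ are $\frac12+O(1/k)$. Since $\mu_k=O(k^{-\lambda})$, this implies $\eta_k\doteq\mu_{k+1}+\mu_{k-1}-2r\mu_k=O(k^{-\lambda-1})$. The above function is a combination of $P_k$ and $P_{k\pm2}$. Up to errors $O(k^{-\lambda-1})$, its coefficients are $r\eta_k/2$ and $-\eta_{k\pm1}/4$. Its norm in $\Y_\rho$ is thus $O(e^{\rho k})$. \eop

\begin{lemma}\label{l:42}
Let $l\in\Z^2\setminus\{0\}$, $\theta\in\R$ and $\chi=1-e^{i(l_1\sigma+l_2\tau+\theta)}$. There is a linear operator $T$ with $|Tf|_{\rho,\gamma}\leq2|f|_{\rho,\gamma+1}$, such that $f=\chi\,Tf$ whenever $f$ vanishes on the real zero set of $\chi$.
\end{lemma}

\pf After a translation we can assume $\theta=0$. The vanishing condition means that $\sum_j\hat f(k+jl)=0$ for every $k$. The quotient $f/\chi$ then has Fourier coefficients
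\[
\sum_{j\leq0}\hat f(k+jl)~=~-\sum_{j\geq1}\hat f(k+jl).
\]
By convexity, one of these two sums involves only indices with $|k+jl|\geq|k|$. We use that sum to define $\widehat{Tf}(k)$, for arbitrary $f$. Each index $k'$ is used at most $2|k'|+1$ times. \eop

We say that a map $v\mapsto f_v$ is {\em regular} if for every $\gamma$ there exist $\gamma'$ and $\ve>0$ such that the map is $\C^2$ from the ball $\{|v|_{\rho,\gamma'}<\ve\}$ into the space with norm $|\cdot|_{\rho,\gamma}$, and is bounded together with its first two derivatives, uniformly in $\rho,\alpha$. Regularity is preserved by sums, products, derivatives, translations, and the divisions in Lemma~\ref{l:42}. It is also preserved by real powers, provided that the function corresponding to $v=0$ is a positive constant.

\subsection{The linearized operator.}

\begin{proposition}\label{p:43}
There exist $\gamma$ and $\ve>0$ such that the following holds on the ball $|v|_{\rho,\gamma}<\ve$. The map $G$ is $\C^2$ with values in the norm $|\cdot|_{\rho,0}$, and is uniformly bounded together with its first two derivatives. For every $g=g(s)$ and every odd, $\pi$-periodic $w$, one has
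\begin{equation}\label{fac}
\big(DF(h_{\alpha,v})g\big)(\cos\Phi)~=~c\,(M_\alpha+R_v)\big(a\cdot g(\cos\Theta)\big),
\end{equation}
\begin{equation}\label{DG}
DG(v)[\Phi'w]~=~w\,G(v)'+c\,(M_\alpha+R_v)\big(b\,(w_+-w_-)\big).
\end{equation}
Here $a,b,c$ are regular, even and $\pi$-periodic. At $v=0$ they are nonzero constants, with $c=1$. The operator $R_v:\X_\rho\to\Y_\rho$ preserves $\pi$-periodic functions, and satisfies
\[
R_0=0,\qquad \|R_v-R_{\tilde v}\|~\leq~C|v-\tilde v|_{\rho,\gamma}\,.
\]
\end{proposition}

\pf {\bf 1.} Substitute $s=\cos\Theta(\sigma)$, $t=\cos\Phi(\tau)$. By (\ref{hv}),
\[
Q_h(s,t)~=~-(t-\cos\Phi_+)(t-\cos\Phi_-)~=~J\cdot Q_{\cos\alpha}(p,q),
\]
where
\[
J~\doteq~\prod_\pm\frac{\cos\Phi(\tau)-\cos\Phi(\sigma\pm\alpha)}{\cos\tau-\cos(\sigma\pm\alpha)}\,,\qquad
Q_{\cos\alpha}=-\frac{e^{-2i\tau}}4\prod_{\pm,\pm}\big(1-e^{i(\tau\pm\sigma\pm\alpha)}\big).
\]
Comparing (\ref{DF2}) with (\ref{M}), we see that the left hand side of (\ref{fac}) equals $M_\alpha\big(H\cdot g(\cos\Theta)\big)$, with
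\[
H(\sigma,\tau)~\doteq~(\sin\alpha)^{d-1}\,\kappa\,J^{\lambda-1}\;\frac{\Theta'\sin\Theta}{\sin\sigma}\,\Big(\frac{\sin\Phi(\tau)}{\sin\tau}\Big)^{1-d}.
\]
By Lemma~\ref{l:42}, the functions $J$, $\sin\Theta/\sin\sigma$ and $\sin\Phi/\sin\tau$ are regular. They equal $1$ at $v=0$. The operator $d/ds=-(\Theta'\sin\Theta)^{-1}d/d\sigma$ preserves regular even functions, hence $h'(s)$ and $h''(s)$ are regular. By (\ref{kap}), so are $\kappa$ and $H$. Notice that $H$ is even in each variable, and invariant under $(\sigma,\tau)\mapsto(\sigma+\pi,\tau+\pi)$.

\step2 We claim that $H$ is a product $a(\sigma)c(\tau)$ on the zero set of $Q_{\cos\alpha}$. Let $\tau=\sigma\pm\alpha$. Then $t=\cos(\Theta\pm A)$ and $Q_h=0$. Differentiating (\ref{hv}) gives $h'(s)\sin\Theta=A'\sin A/\Theta'$. Using (\ref{kap}), we obtain
\[
\ell=\sin A\pm h'\sin\Theta=\frac{\Phi'(\tau)\sin A}{\Theta'},\qquad \kappa=\Big(\frac\varrho\ell\Big)^m,\qquad
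J=\frac{\Phi'(\tau)\sin\Phi(\tau)}{\sin\tau}\cdot\frac{\sin\Theta\,\sin A}{\sin\sigma\,\sin\alpha}\,.
\]
On these two lines the claim thus holds with
\[
a\doteq(\sin\alpha)^{d-1}\,\Theta'\Big(\frac{\varrho\,\Theta'}{\sin A}\Big)^m\Big(\frac{\sin A}{\sin\alpha}\Big)^{\lambda-1}\Big(\frac{\sin\Theta}{\sin\sigma}\Big)^{\lambda},\qquad
c\doteq(\Phi')^{\lambda-1-m}\Big(\frac{\sin\Phi}{\sin\tau}\Big)^{-\lambda}.
\]
By evenness it also holds on the other two lines. Four applications of Lemma~\ref{l:42} now give
\[
H~=~a\,c\,(1+Q_{\cos\alpha}\,\varphi),
\]
where $\varphi$ is regular, has the same symmetries as $H$, and vanishes at $v=0$. This proves (\ref{fac}) with $R_vf\doteq M_\alpha(Q_{\cos\alpha}\,\varphi f)$. The bounds on $R_v$ follow from Lemma~\ref{l:41}.

\step3 By (\ref{hv}), a variation $\dot v$ produces the variation
\[
\dot h(\cos\Theta)~=~-\frac{\sin A}{2\Theta'}\big(\Phi'_-\dot v_+-\Phi'_+\dot v_-\big).
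\]
Taking $\dot v=\Phi'w$, we obtain (\ref{DG}) with $b\doteq-a\,\Phi'_+\Phi'_-\sin A/(2\Theta')$.

\step4 It remains to estimate $G$. The quantity $F(h)(x)$ depends only on the function $u\mapsto h(u)-x\cdot u$. Moving $x$ with velocity $\dot x$ thus amounts to varying $h$ by $-\dot x\cdot u$. If $x$ moves along a meridian with unit speed, then $\dot x=(tx-e_n)/\sin\Phi$, and on $\partial D_x$ we have $-\dot x\cdot u=(s-th)/\sin\Phi$. Therefore
\[
DG(v)\dot v~=~M_\alpha\Big(H\cdot\Big[\dot h(s)+\big(s-th(s)\big)\frac{\dot v(\tau)}{\sin\Phi(\tau)}\Big]\Big).
\]
We insert this in $G(v)=G(0)+\int_0^1DG(\xi v)v\,d\xi$. Since $v$ is odd, it can be divided by $\sin\tau$. Hence $G(v)-G(0)$ is the image under $M_\alpha$ of a regular function, and Lemma~\ref{l:41} gives the bounds on $G$. \eop

\section{Construction of approximate solutions}\label{sec:5}
Consider the set of resonant degrees
\[
\Res~\doteq~\{k\hbox{ even}\,;~P_k(r_0)=0\},
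\]
and let $\Pi f\doteq\sum_{k\in\Res}f_kP_k$. We have $2\in\Res$. By (\ref{rec}), two consecutive polynomials $P_k$ have no common zero. Since $r_0\neq0$, the same recurrence shows that no two elements of $\Res$ differ by $2$.

The multilinear maps $D^jF(r_0)$ send polynomials to polynomials. Indeed, $F$ commutes with $O(n)$. The values of $D^jF(r_0)$ on polynomials of bounded degree thus span a finite dimensional, rotation invariant space of continuous functions on $\Sp$, and such a space consists of polynomials. By symmetry, even polynomials in $s$ are sent to even polynomials in $t$.

We have $DF(r_0)=\kappa_0M_{\alpha_0}$, with $\kappa_0\doteq\cot^m\alpha_0\,\sin^{d-1}\alpha_0$. Define
\begin{equation}\label{h1}
h_1(s)\doteq1+\Lambda\Big(s^2-\frac12\Big),\qquad \Lambda\doteq\frac{2(n+4)}{d-2m}\,,
\end{equation}
\[
Bg\doteq\kappa_0^{-1}\,\Pi\,D^2F(r_0)[h_1,g],\qquad \widetilde P_k\doteq P_k-\langle P_k\rangle .
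\]

\begin{lemma}\label{l:51}
One has $Bh_1=0$. Moreover, there are numbers $\beta_k\neq0$, $k\in\Res$, such that
\[
B\widetilde P_2=\beta_2P_2\,,\qquad\quad B\widetilde P_k\in\beta_kP_k+\R P_2\quad\hbox{for }k\in\Res\setminus\{2\}.
\]
\end{lemma}

\pf {\bf 1.} Let $M'$ be the operator that multiplies each $P_k$ by $P_k'(r_0)$. Differentiating (\ref{DF1}) and using $\Pi M_{\alpha_0}=0$, we find
\[
Bg~=~\Pi M'(h_1g)+\Pi M_{\alpha_0}(\dot\kappa g),
\]
where $\dot\kappa(s,t)$ is the derivative of $\ln\kappa$ in the direction $h_1$. For $m=0$ this vanishes. For $m=d$, by (\ref{kap}),
\[
\dot\kappa~=~\frac{d\,(h_1-sh_1')}{r_0}+\frac{h_1''\,Q_{r_0}}{r_0(1-r_0^2)}+\frac{d\,\big(r_0h_1+h_1'(t-r_0s)\big)}{1-r_0^2}\,.
\]
In both cases $\dot\kappa$ is a combination of $1,s^2,t^2,st$, and the coefficient of $st$ is $\frac{2mn\Lambda}{d(1-r_0^2)}$.

Let $g=P_k$ with $k\in\Res$. The terms $1,s^2$ are annihilated by $\Pi M_{\alpha_0}$. The term $t^2$ gives no contribution, because $M_{\alpha_0}P_k=0$. Set $N_k\doteq(2k+d)^2-4$. By (\ref{rec}), at $s=r_0$ we have $kP_{k-1}=-(k+d)P_{k+1}=(1-r_0^2)P_k'$. Applying the recurrence twice, we obtain
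\[
(Z^2P_k)_k=\frac12+\frac{d(2-d)}{2N_k}\,,\qquad\quad (ZM_{\alpha_0}ZP_k)_k=\frac{d\,(1-r_0^2)P_k'(r_0)}{N_k}\,.
\]
Since $k\pm2\notin\Res$, this yields
\begin{equation}\label{Bk}
BP_k=\Big(1-\frac\Gamma{N_k}\Big)P_k'(r_0)P_k\,,\qquad
\Gamma\doteq-\Lambda\Big(2mn+\frac{d(2-d)}2\Big)=\begin{cases}(n+4)(3n+4)&\hbox{if }m=d,\\ (n+4)(n-4)&\hbox{if }m=0.\end{cases}
\end{equation}

\step2 By the symmetry of $D^2F$, we have $B1=\Pi M'h_1=\Lambda P_2'(r_0)(s^2-\frac1n)$. Writing $s^2-\frac12=(s^2-\frac1n)-\frac d{2n}$ and using $N_2=n(n+4)$, for both values of $m$ we get
\[
B\Big(s^2-\frac12\Big)=\Big(1-\frac\Gamma{N_2}-\frac{\Lambda d}{2n}\Big)P_2'(r_0)\Big(s^2-\frac1n\Big)=-P_2'(r_0)\Big(s^2-\frac1n\Big).
\]
Hence $Bh_1=0$ and $\beta_2=-P_2'(r_0)$. The zeros of $P_k$ are simple, so it remains to show that $N_k\neq\Gamma$ for $k\in\Res$. For $m=0$ this is clear, because $N_k\geq n(n+4)$.

\step3 Let $m=d$, and assume that $N_k=\Gamma$ for some $k\in\Res$. This can be written in the two equivalent forms
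\begin{equation}\label{Pell}
(2k+d)^2=(n+2)(3n+10),\qquad 2k(k+n-2)=n^2+10n+8 .
\end{equation}
By the second one, $n$ is even. By the first one, $n\notin\{4,6,16\}$. Hence $\nu\doteq n-1$ is odd and does not divide $15$. The largest prime power $q=p^e$ dividing $\nu$ thus satisfies $q\geq7$. Moreover, $k<n$. By (\ref{Lap}),
\begin{equation}\label{sum}
0=n^{k/2}P_k(r_0)=1-\binom k2+\sum_{j=2}^{k/2}(-1)^j\binom k{2j}(2j-1)!!\;t_j\,,\qquad t_j\doteq\prod_{i=1}^{j-1}\frac\nu{\nu+2i}\,.
\end{equation}

We claim that every $t_j$ has $p$-adic valuation $\geq e$. If $j\leq q$, all the numbers $\nu+2i$ have valuation $<e$, and the first has valuation zero. The claim follows in this case.

If $j>q$, single out a number $\nu+2i$ of maximal valuation. The valuation of each other number is at most that of its difference from this one. Their product thus has valuation at most that of $(j-2)!$, which is $\leq(j-2)/2$. Next, $\nu$ is a product of distinct odd integers in $[3,q]$, so that $\nu+2i<2\nu\leq q^{(q-1)/2}$. The singled out number therefore has valuation $\leq e(q-1)/2\leq e(j-2)/2$. Altogether, the denominator of $t_j$ has valuation $\leq e(j-2)$, proving the claim.

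By (\ref{sum}) we now have $k(k-1)\equiv2$ modulo $q$, while (\ref{Pell}) gives $2k(k-1)\equiv19$. Hence $q$ divides $15$, a contradiction. \eop

The next lemma is the usual Lyapunov--Schmidt argument for formal power series.

\begin{lemma}\label{l:52}
Let $\N=\sum_{j\geq0}\delta^j\N_j$, where the $\N_j:V\to W$ are polynomial maps between vector spaces, and $\N_0$ is affine with linear part $L$. Assume that
\[
\N_0(u_0)=0,\qquad \N_1(u_0)\in LV,\qquad LV+D\N_1(u_0)(\ker L)=W.
\]
Then the equation $\N(u)=0$ has a formal solution $u=u_0+\delta u_1+\delta^2u_2+\cdots$
\end{lemma}

\pf Suppose that $u=u_0+O(\delta)$ satisfies $\N(u)=\delta^jLu'+O(\delta^{j+1})$ for some $u'\in V$. For $j=1$ this holds with $u=u_0$. Replace $u$ by $u+\delta^j(z-u')$, with $z\in\ker L$. This removes the term of order $j$, and changes the next coefficient by $D\N_1(u_0)(z-u')$. We can choose $z$ so that the new coefficient lies in $LV$, and continue by induction. \eop

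\begin{proposition}\label{p:53}
There exist numbers $\alpha(\delta),\omega^\delta$ and odd, $\pi$-periodic trigonometric polynomials $v^\delta$, all depending polynomially on $\delta$, such that
\begin{equation}\label{app}
\alpha(\delta)=\alpha_0-\frac\delta{\sin\alpha_0}+O(\delta^2),\qquad v^0=0,\qquad h_{\alpha(\delta),v^\delta}=r_0+\delta h_1+O(\delta^2).
\end{equation}
Moreover, taking $\alpha=\alpha(\delta)$, for all small $\delta>0$ one has
\begin{equation}\label{E0}
|G(v^\delta)-\omega^\delta|_{1,0}~\leq~\delta^7 .
\end{equation}
\end{proposition}

\pf {\bf 1.} We first apply Lemma~\ref{l:52} to
\[
\N(f,\omega)~=~\delta^{-1}\big[F\big(r_0+\delta(1+f)\big)-F(r_0)\big]-\omega .
\]
Here $\omega\in\R$, $f$ is an even polynomial with $\langle f\rangle=0$, and $W$ is the space of even polynomials. The range of $L$ is $\ker\Pi$. The $f$-components of $\ker L$ are spanned by the $\widetilde P_k$, $k\in\Res$. Finally, $\N_1=\frac12D^2F(r_0)[1+f,1+f]$. Since $M_{\alpha_0}h_1$ is constant, Lemma~\ref{l:51} shows that the assumptions hold with $1+f=h_1$. We obtain a formal series $h=r_0+\delta h_1+\cdots$, whose coefficients are even polynomials, such that all coefficients of $F(h)$ are constants.

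\step2 Next, we solve (\ref{hv}) formally for $\alpha$ and $v$. Write $\arccos h(\cos\theta)=\alpha_0+\sum_{j\geq1}\delta^ja_j(\theta)$. The $a_j$ are even, $\pi$-periodic trigonometric polynomials, and $a_1=\bar a+\tilde a\cos2\theta$ with $\bar a=-1/\sin\alpha_0$. Set $\alpha=\alpha_0+\delta\xi$, $v=\delta z$, and divide the equation $A=\arccos h(\cos\Theta)$ by $\delta$. Writing here $z_\pm=z(\cdot\pm\alpha_0)$, the first two terms are
\[
\N_0=\xi+\frac{z_+-z_-}2-a_1\,,\qquad \N_1=\xi\,\frac{z_+'+z_-'}2-a_1'\,\frac{z_++z_-}2-a_2\,.
\]
The kernel of $L$ is spanned by the functions $\sin k\sigma$, where $k>0$ is even and $\sin k\alpha_0=0$. The corresponding functions $\cos k\sigma$ span a complement of the range. Since $\sin2\alpha_0\neq0$, these $k$, if there are any, are the multiples of an even integer $\geq4$.

The equation $\N_0=0$ is solved by $\xi=\bar a$ and $z=\tilde a\sin2\sigma/\sin2\alpha_0$, plus any element of the kernel. For $\xi=\bar a$, the map $\N_1$ is affine in $z$. Modulo the range of $L$, its linear part sends a kernel element $\sin k\sigma$ to $\pm\bar a\,k\cos k\sigma$, because $a_1'\sin k\sigma$ only contains the frequencies $k\pm2$. We can thus choose the kernel component so that $\N_1\in LV$, and Lemma~\ref{l:52} applies.

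\step3 Truncate all series after the order $32$, and call $\omega^\delta$ the truncation of $F(h)$. The function $h_{\alpha(\delta),v^\delta}(s)$ is smooth in $(s,\delta)$, and its Taylor series in $\delta$ agrees with $h$ up to this order. Hence (\ref{app}) holds, and $E\doteq G(v^\delta)-\omega^\delta$ is $O(\delta^{32})$ on the real line. By Proposition~\ref{p:43}, $|E|_{2,0}$ is bounded. Therefore
\[
|\hat E(k)|~\leq~C\min\{\delta^{32},e^{-2|k|}\}~\leq~C\delta^8e^{-3|k|/2},
\]
which implies (\ref{E0}). \eop

\section{Choice of the rotation angle}\label{sec:6}
Since $R_v$ gains only one derivative, $\alpha$ must stay at a distance of order $k^{-2}$ from the zeros of $\mu_k$. The total length of the intervals to be avoided is infinite, so a measure estimate alone will not suffice.

\begin{proposition}\label{p:61}
There exist $c_*,k_*>0$ such that, for every small $\delta_0>0$, there is a continuum of values $\delta\in[\delta_0,2\delta_0]$ for which $\alpha=\alpha(\delta)$ satisfies
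\begin{equation}\label{D1}
|\sin k\alpha|~\geq~c_*\,\delta^2/k\qquad\hbox{for all }k\geq1,
\end{equation}
\begin{equation}\label{D2}
|\mu_k(\alpha)|~\geq~c_*\,\delta\,\min\{k,1/\delta\}^{1/2}\,k^{-\lambda-1}\qquad\hbox{for all }k\geq k_*\,.
\end{equation}
\end{proposition}
These values of $\delta$ will be called {\em admissible}.

\medskip
\pf {\bf 1.} We use the variable $x=\alpha/\pi$, while $p,q$ now denote integers. Let $I$ be the middle third of the interval $\{\alpha(\delta)/\pi\,;~\delta_0\leq\delta\leq2\delta_0\}$. Its length $\Delta$ is comparable to $\delta_0$.

A {\em node of height} $q=4(k+\lambda)$ is a point $z$, in a fixed small neighborhood of $\alpha_0/\pi$, where $\mu_k(\pi z)=0$. Nodes of different heights are counted separately. By Lemma~\ref{l:22}, each node satisfies
\begin{equation}\label{node}
|z-p/q|~\leq~C_1q^{-2}\qquad\hbox{for some integer }p.
\end{equation}
For $q$ large, distinct nodes of height $q$ correspond to distinct $p$.

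\step2 Set $H=\Delta^{-2}$. We seek $x_0\in I$ such that
\[
|x_0-p/q|\geq\frac{2\eta}{qH}\,,\qquad\quad |x_0-z|\geq\frac{\Delta\min\{q,1/\Delta\}^{1/2}}{q^2}+\frac\eta{H^2}\,,
\]
for all fractions with $1\leq q\leq H$ and all nodes of height $q\in[q_*,H]$. For each $q$, only $O(1+q\Delta)$ fractions and nodes are relevant. Summing over $q$, the excluded set has measure at most
\[
C\Delta\big(\eta+q_*^{-1/2}+\Delta^{1/2}\ln H\big).
\]
We fix $\eta<1/18$ small and $q_*$ large. For all small $\Delta$ this measure is less than $\Delta$, so that $x_0$ exists.

\step3 Let $H_j=3^jH$. We construct nested closed intervals $I_j$ of length $\eta H_j^{-2}$, with $I_0$ centered at $x_0$. Call $\widehat I_j$ the open concentric interval of double length. We require that
\begin{equation}\label{nofr}
\widehat I_j\ \hbox{ contains no fraction with denominator }\leq H_j\,.
\end{equation}
This is true for $j=0$. Given $I_j$, divide it into nine equal parts and consider the five odd-numbered ones. Their doubles are disjoint and lie in $\widehat I_j$. Since $|\widehat I_j|<H_{j+1}^{-2}$, this interval contains at most one rational number with denominator $\leq H_{j+1}$. Hence at least four of the five parts are candidates for $I_{j+1}$.

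For any such choice, we have
\begin{equation}\label{bad}
|qx-p|~\geq~\frac\eta{6H_j}\qquad\hbox{for }x\in I_j\,,\quad 1\leq q\leq H_j\,.
\end{equation}
For $q\leq H$ this follows from step 2. For $H_{i-1}<q\leq H_i$ it follows from (\ref{nofr}) at level $i$.

\step4 We say that a node has generation $j\geq1$ if its height lies in $\,]H_{j-1},H_j]$. Let $x$ be the center of $I_j$. By (\ref{node}), a node of generation $j$ in $\widehat I_j$ yields a pair $(p,q)$ with $|qx-p|\leq(1+3C_1)/H_j$. By (\ref{bad}), the values $qx-p$ of two distinct such pairs differ by at least $\eta/(6H_j)$. The number of these nodes is thus bounded by a constant $N_0$, independent of $j$ and $\Delta$.

Let $U_j$ be the sum of the weights $2^{j-i}$, over all nodes of generation $i\in\{1,\ldots,j\}$ contained in $\widehat I_j$. Among the four candidates for $I_{j+1}$, at least two have doubles which carry no more than one third of this sum. For either of them,
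\[
U_{j+1}~\leq~\tfrac23U_j+N_0\,.
\]
Since $U_0=0$, we get $U_j\leq3N_0$ for all $j$. If $2^{j_0}>3N_0$, it follows that no node of generation $i$ lies in $\widehat I_{i+j_0}$.

\step5 Having two choices at every level, we obtain a Cantor set of points $x\in\bigcap_jI_j$. Each of them satisfies $|x-z|\geq c_1q^{-2}$ for all nodes of height $q>H$, with $c_1>0$ independent of $\Delta$. Together with step 2, for $\Delta\leq c_1^2$ this gives
\[
|x-z|~\geq~\Delta\min\{q,1/\Delta\}^{1/2}q^{-2}
\]
for all nodes of height $q\geq q_*$. Lemma~\ref{l:22} now yields (\ref{D2}), while (\ref{D1}) follows from (\ref{bad}). \eop

\section{Inversion of the linearized operator}\label{sec:7}
Let $\X^*_\rho\subset\X_\rho$ and $\Y^*_\rho\subset\Y_\rho$ be the closed subspaces spanned by the $P_k$ with $k\geq2$ even. In (\ref{DG}), the function $w_+-w_-$ has zero average. On the other hand, we only need to prescribe $G$ up to a constant. Accordingly, we set
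\[
f^\sharp\doteq f-\frac{\langle f/b\rangle}{\langle1/b\rangle}\,,\qquad
\pi_v y\doteq y-\frac{y_0}{(1/c)_0}\cdot\frac1c\,,\qquad
L_vf\doteq\pi_v(M_\alpha+R_v)f^\sharp ,
\]
where $y_0$ and $(1/c)_0$ are the coefficients of $P_0$. For $f\in\X_\rho^*$ one has $\pi_vM_\alpha f=M_\alpha f$. Moreover, $\pi_v1=0$ when $v=0$. By Proposition~\ref{p:43}, possibly increasing $\gamma$, we thus have
\begin{equation}\label{L}
L_v=M_\alpha+S_v\,,\qquad S_0=0,\qquad \|S_v-S_{\tilde v}\|_{\X^*_\rho\to\Y^*_\rho}\leq C|v-\tilde v|_{\rho,\gamma}\,.
\end{equation}

\begin{proposition}\label{p:71}
Let $\delta$ be admissible and sufficiently small. Assume that $\alpha=\alpha(\delta)$, $\rho\in[0,1]$ and $|v-v^\delta|_{\rho,\gamma}\leq\delta^2$. Then for every $y\in\Y_\rho^*$ the equation $L_vf=y$ has a unique solution $f\in\X^*_\rho$, and
\begin{equation}\label{inv}
\|f\|_{\X_\rho}~\leq~C\delta^{-1}\|y\|_{\Y_\rho}\,.
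\end{equation}
\end{proposition}

\pf {\bf 1.} We claim that, for fixed $k,l\in\Res$,
\begin{equation}\label{ent}
(L_vP_k)_l~=~\delta\,(B\widetilde P_k)_l+O(\delta^2).
\end{equation}
By (\ref{L}) we can assume $v=v^\delta$. Define $g^\delta$ by $a\cdot g^\delta(\cos\Theta)=P_k^\sharp$. This function is smooth in $(s,\delta)$, and $g^0=\widetilde P_k/\kappa_0$. By (\ref{app}), uniformly on $[-1,1]$,
\[
DF(h_{\alpha,v})g^\delta=-\langle P_k\rangle+\delta\,\phi+O(\delta^2),\qquad
\phi\doteq D^2F(r_0)[h_1,g^0]+\kappa_0M_{\alpha_0}\,\partial_\delta g^\delta\big|_{\delta=0}\,.
\]
The leading term is constant. Hence (\ref{fac}) gives $c\,(M_\alpha+R_v)P_k^\sharp=-\langle P_k\rangle+\delta\phi+O(\delta^2)$. Since $\pi_v(1/c)=0$ and $c=1+O(\delta)$, we conclude that $L_vP_k=\delta(\phi-\phi_0)+O(\delta^2)$. As $\Pi\phi=B\widetilde P_k$, this proves (\ref{ent}).

\step2 We now prove (\ref{inv}) as an a priori estimate. If it fails, there is a sequence of data $(\delta,\rho,v,f)$ along which
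\[
\delta\to0,\qquad\rho\to\bar\rho,\qquad\|f\|_{\X_\rho}=1,\qquad\delta^{-1}\|L_vf\|_{\Y_\rho}\to0 .
\]
Since $\|S_v\|\leq C\delta$, we have $\|M_\alpha f\|_{\Y_\rho}\leq C\delta$. By (\ref{D2}), for every $N\geq k_*$,
\[
\sum_{k\geq N}|f_k|e^{\rho k}~\leq~C\min\{N,1/\delta\}^{-1/2}.
\]
Along a subsequence, the vectors $(f_ke^{\rho k})_k$ thus converge in $\ell^1$ to a unit vector $(\bar f_ke^{\bar\rho k})_k$. For even $k\notin\Res$ we have $\mu_k(\alpha_0)\neq0$, hence $\bar f_k=0$.

Fix $l\in\Res$. Since $\mu_l(\alpha)=O(\delta)$, the numbers $\delta^{-1}e^{-\rho k}(L_vP_k)_l$ are bounded, uniformly in $k$. We can therefore pass to the limit in $\delta^{-1}(L_vf)_l$. By (\ref{ent}),
\[
\sum_{k\in\Res}(B\widetilde P_k)_l\,\bar f_k~=~0 .
\]
By Lemma~\ref{l:51}, the equations with $l\neq2$ give $\bar f_l=0$. The equation with $l=2$ then gives $\bar f_2=0$. This is a contradiction.

\step3 For small admissible $\delta$, none of the $\mu_k(\alpha)$ vanishes. For $k<k_*$ this is true because $\alpha\neq\alpha_0$ and the zeros of $\mu_k$ are isolated. By (\ref{D2}), $M_\alpha^{-1}:\Y^*_\rho\to\X^*_\rho$ is bounded. The part of $M_\alpha^{-1}S_v$ with values in degrees $\geq N$ has norm at most $C\min\{N,1/\delta\}^{-1/2}$, which is $<1$ for $N$ large and $\delta$ small. The remaining part has finite rank. Hence $I+M_\alpha^{-1}S_v$ is a Fredholm operator of index zero on $\X^*_\rho$. By step 2 it is one-to-one, and therefore onto. \eop

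\section{Non-spherical bodies with an isoptic sphere}\label{sec:8}

\begin{theorem}\label{t:81}
In every dimension $n\geq3$ there is a continuum of pairwise non-congruent convex bodies, contained in the open unit ball and different from balls, each of which subtends a constant solid angle on the unit sphere. They are origin-symmetric bodies of revolution, with real analytic boundary and positive curvature.

More precisely, let $m\in\{d,0\}$. For every sufficiently small admissible $\delta$ there is an even, real analytic function $h$ on $[-1,1]$ such that $F(h)$ is constant and, in every $\C^j$ norm,
\begin{equation}\label{main}
h(s)~=~\frac1{\sqrt n}+\delta\left[1+\frac{2(n+4)}{n-2-2m}\Big(s^2-\frac12\Big)\right]+O(\delta^2).
\end{equation}
\end{theorem}

\pf {\bf 1.} We keep $\alpha=\alpha(\delta)$ fixed, and set $\rho_j\doteq(1+2^{-j})/2$, $N\doteq2n+\gamma+2$. Starting with $v_0=v^\delta$ and $\omega_0=\omega^\delta$, we shall construct functions $v_j$ and constants $\omega_j$ such that $E_j\doteq G(v_j)-\omega_j$ satisfies
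\begin{equation}\label{ind}
\ve_j\doteq|E_j|_{\rho_j,0}\leq\delta^7\,4^{-Nj},\qquad\quad|v_j-v^\delta|_{\rho_j,\gamma}\leq\delta^2(1-2^{-j}).
\end{equation}
For $j=0$ this is (\ref{E0}).

\step2 Assume (\ref{ind}), and let $\Phi,b,c$ correspond to $v=v_j$. By Proposition~\ref{p:71}, with $\rho=(\rho_j+\rho_{j+1})/2$, we can solve $L_vf=-\pi_v(E_j/c)$. The kernel of $\pi_v$ is spanned by $1/c$. Hence, for some constant $\hat\omega$,
\begin{equation}\label{New}
c\,(M_\alpha+R_v)f^\sharp+E_j~=~\hat\omega .
\end{equation}
The function $f^\sharp/b$ is even, $\pi$-periodic, and has zero average. The map $w\mapsto w_+-w_-$ sends $\sin k\sigma$ to $2\sin k\alpha\,\cos k\sigma$. By (\ref{D1}), there is an odd, $\pi$-periodic $w$ such that
\[
w_+-w_-=f^\sharp/b\,,\qquad|w|_{\rho_{j+1},\gamma}\leq C\delta^{-2}|f^\sharp/b|_{\rho_{j+1},\gamma+1}\,.
\]
We define $v_{j+1}\doteq v_j+\Phi'w$ and $\omega_{j+1}\doteq\omega_j+\hat\omega$.

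By (\ref{Cau}), (\ref{norms}) and (\ref{inv}), we have $\|f\|_{\X_\rho}\leq C\delta^{-1}2^{2nj}\ve_j$ and $|\Phi'|_{\rho_{j+1},\gamma}\leq C2^j$. Using (\ref{Cau}) once more,
\begin{equation}\label{w}
|w|_{\rho_{j+1},\gamma}+|v_{j+1}-v_j|_{\rho_{j+1},\gamma}~\leq~C\delta^{-3}2^{Nj}\ve_j~\leq~C\delta^42^{-Nj}.
\end{equation}
For $\delta$ small, this gives the second inequality in (\ref{ind}) at level $j+1$.

\step3 By (\ref{DG}) and (\ref{New}),
\[
E_{j+1}~=~w\,E_j'+\big[G(v_{j+1})-G(v_j)-DG(v_j)(v_{j+1}-v_j)\big].
\]
The bound on $D^2G$, together with (\ref{w}), yields
\[
\ve_{j+1}~\leq~C\delta^{-6}4^{Nj}\ve_j^2~\leq~C\delta^8\,4^{-Nj}.
\]
The constant $C$ does not depend on $j$ or $\delta$. If $C\delta\leq4^{-N}$, the induction is complete.

\step4 By (\ref{w}), the $v_j$ converge in the norm $|\cdot|_{1/2,\gamma}$ to a function $v=v^\delta+O(\delta^4)$. Since $E_j\to0$, the function $G(v)$ is constant. Hence $h=h_{\alpha,v}$ is even and analytic, $F(h)$ is constant, and (\ref{main}) follows from (\ref{h1}) and (\ref{app}).

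For $\delta$ small, $0<h<1$ and $\nabla^2h+hI$ is positive definite. Thus $h$ is the support function of an origin-symmetric body of revolution, with analytic boundary and positive curvature. By (\ref{main}), it is not a ball.

\step5 Consider the map of a meridian circle that sends a point to the other endpoint of the positively oriented chord tangent to the body. By construction, this map is $\Phi(\sigma-\alpha)\mapsto\Phi(\sigma+\alpha)$. Its rotation number is $\alpha(\delta)/\pi$. A non-spherical body of revolution has only one axis, so two of our bodies can be congruent only if these rotation numbers agree. Distinct admissible values of $\delta$ thus give non-congruent bodies. Taking $m=d$ and recalling Proposition~\ref{p:61}, we obtain the first statement. \eop

The case $m=0$ answers Problem~2 in \cite{GJJM}.

\begin{corollary}\label{c:82}
In every dimension $n\geq3$ there is an origin-symmetric convex body with real analytic boundary, different from a ball and containing the unit ball in its interior, whose sections by the hyperplanes tangent to the unit ball all subtend the same solid angle at the origin.
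\end{corollary}

\pf Let $K$ be one of the bodies in Theorem~\ref{t:81} with $m=0$. Its polar body $K^\circ$ has radial function $1/h>1$. For $x\in\Sp$, the ray in the direction $u$ meets the section $K^\circ\cap\{y\cdot x=1\}$ if and only if $x\cdot u\geq h(u)$. This section thus subtends the solid angle $|D_x|$, which by (\ref{F}) does not depend on $x$. \eop

\begin{remark}{\rm For $m=d$, each body in Theorem~\ref{t:81} has the same function $\Omega_K$ as some centered ball. Hence the solid angle on one sphere does not determine a convex body, even among analytic, origin-symmetric bodies of revolution, and the number of spheres in the theorem of \cite{KO} cannot be reduced. In $\R^3$, the examples have support function
\[
h(u)~=~\frac1{\sqrt3}+\delta\,(8-14u_3^2)+O(\delta^2).
\]
All our examples are close to the ball of radius $r_0$. We do not obtain a complete list of the angles for which non-spherical solutions exist, such as Green's in the plane.}
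\end{remark}

\end{document}
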